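\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\gR}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\prol}{\mathrm{pr}^{(n)}}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\ep}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{thr}{\hspace*{-1.1mm}}[section]
\begin{document}

\begin{center}
{\bf\Large A \L ojasiewicz Inequality for Differential Systems\\[1mm]
and Symmetries of Generalized Solutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small{\bf Abstract.} We show that every slowly increasing point symmetry of a
polynomial system of differential equations with analytic coefficients also
transforms its Colombeau solutions into solutions. Maximal rank, local
solvability and projectability are not required. The result holds for all
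systems definable in an o-minimal structure with analytic cell decomposition
if and only if that structure is polynomially bounded. It rests on an
inequality which places the jets of approximate solutions close to jets of
exact analytic solutions. For equations and group actions given by tempered
generalized functions, we prove Lie's infinitesimal criterion under a
pointwise maximal rank condition alone.}

\section{Introduction}

A solution of a differential equation in a Colombeau algebra is a net of smooth
functions which satisfy the equation up to a rapidly vanishing error. A
classical symmetry is only known to preserve exact solutions, so its effect on
such a net is unclear. Kunzinger and Oberguggenberger (\cite{KO}, Theorem 3.8)
proved that slowly increasing projectable symmetries preserve the generalized
solutions of a scalar equation in which some derivative occurs as an isolated
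term. Dapi\'c, Kunzinger and Pilipovi\'c (\cite{DKP}, Theorem 2.1 and Corollary
2.3) extended this to systems, in what is to our knowledge the most general
result so far. They assume that the system is locally solvable, that it is
injective as a function of a fixed set of jet coordinates, and that the
corresponding Jacobian minor has a slowly increasing reciprocal. Both proofs
write the transformed system as a matrix multiple of the original one. For
degenerate systems such a factorization need not exist.

Our main result, Theorem \ref{main}, removes all of these structural assumptions
for a class of systems which we call tame. This class contains every system
that is polynomial in the unknowns and their derivatives, with real analytic
coefficients. The system may be overdetermined or singular, and the symmetry
need not be projectable. A second case of the theorem treats smooth systems
which are not tame, and contains the two results just quoted.

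In place of factorization we use an inequality of \L ojasiewicz type (Theorem
\ref{loj}). It may be viewed as a real, quantitative counterpart of Ritt's
theorem of zeros \cite{Ritt}, which concerns differential polynomials vanishing
on all \emph{complex} analytic solutions. From the theory of Riquier and Ritt we
take the ranking of derivatives and the reduction to a passive system. A
division into free and dependent derivatives also appears, in an o-minimal
setting, in the work of Fornasiero and Kaplan \cite{FK}. The new step is to carry
out this reduction for approximate solutions, on balls whose radii are powers of
a small parameter.

The paper is arranged as follows. Section \ref{prelim} collects the results we
quote. In section \ref{approx} we prove the inequality. In section \ref{invar} we
deduce the transfer theorem and show that its growth hypothesis is necessary.
Section \ref{gen} concerns generalized group actions. The infinitesimal criterion
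of \cite{KO}, Theorems 4.7 and 4.16, assumes a solved form of the equation,
$\G$-completeness of the action, and the existence of an auxiliary flow. The
version of Konjik and Kunzinger on manifolds (\cite{KK}, Theorem 5.2) assumes
strict $\G$-completeness, a single straightening chart, and a growth condition
on the generator. In the setting of \cite{KO} we show that maximal rank at each
generalized zero suffices. Solutions in the sense of association are not
considered here.

Our terminology for symmetries is that of \cite{Olv}. There are $p$ independent
and $q$ dependent variables. The jet space $J^k(\Omega)$ over
$\Omega\subseteq\R^p$ has coordinates $x_i$ and $u^a_\alpha$ ($|\alpha|\le k$) and
carries the Euclidean distance. The $k$-jet $j^ku(x)$ includes the base point
$x$. We write $H[u]=H\circ j^ku$, and $D_i$ for total derivatives. A smooth map on
$J^k(\Omega)$ is \emph{slowly increasing} if each of its derivatives is
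polynomially bounded on $J^k(K)$ for every compact $K\subset\Omega$. A
\emph{system} on an open set $\Omega$ is a slowly increasing map
$\Delta:J^n(\Omega)\to\R^l$, $n\ge1$. Its zero set is $S_\Delta$ and its Jacobian
matrix is $d\Delta$. For a surjective matrix $M$ we put $M^+=M^T(MM^T)^{-1}$. The
distance to the empty set is $\infty$.

\section{Colombeau Algebras and Tame Systems}\label{prelim}

A quantity depending on $\eps\in(0,1]$ is \emph{moderate} if it is $O(\eps^{-N})$
for some $N$ as $\eps\to0$, and \emph{negligible} if it is $O(\eps^N)$ for every
$N$. The special Colombeau algebra $\G(\Omega)$ consists of the nets $(u_\eps)$ of
real smooth functions whose derivatives of all orders are moderate, modulo those
whose derivatives of all orders are negligible, in both cases uniformly on
compact sets \cite{GKOS}. For a moderate net it suffices to test negligibility in
order zero. This follows from the interpolation inequality on the closed unit
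ball,
\begin{equation}\label{interp}
\|\psi\|_{C^1}^2\le C\,\|\psi\|_{C^0}\|\psi\|_{C^2}.
\end{equation}
If $H$ is slowly increasing and $U\in\G(\Omega)^q$, then $H[U]$ is defined on
representatives. We call $U$ a \emph{generalized solution} of $\Delta$ if
$\Delta[U]=0$. An element $\chi\in\G(\widetilde\Omega)^p$ is \emph{c-bounded into}
$\Omega$ if the $\chi_\eps$ map each compact set into a fixed compact subset of
$\Omega$ for small $\eps$. In that case $U\circ\chi$ is defined and obeys the chain
rule.

For o-minimal structures on the real field we refer to \cite{DM}. Such a
structure is \emph{polynomially bounded} if every definable function of one
variable is $O(t^N)$ for some $N$ as $t\to\infty$. It has \emph{analytic cell
decomposition} if, given finitely many definable sets and functions, $\R^d$ has a
finite decomposition into analytic cells which is compatible with the sets and
on whose cells the functions are analytic. Cells are connected, and those which
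are not open are nowhere dense. A decomposition of $\R^{d+1}$ induces one of
$\R^d$. The cells above an open cell $O\subseteq\R^d$ are the graphs of finitely
many definable analytic functions on $O$ and the open bands which they bound.

\begin{thr}{\bf Definition }
A system $\Delta$ on $\Omega$ is called tame if, for every closed ball
$L\subset\Omega$, its restriction to $J^n(L)$ is definable in a polynomially
bounded o-minimal structure with analytic cell decomposition.
\end{thr}

The structure generated by the restricted analytic functions and all real powers
has these properties \cite{M1,DM}. Hence polynomial systems with coefficients
analytic in $x$ are tame. Nonlinearities such as $\arctan u_{xx}$ or
$(1+|\nabla u|^2)^s$, $s\in\R$, are also allowed.

\begin{thr}{\bf Lemma }\label{growth}
In a polynomially bounded o-minimal structure the following hold.
\begin{itemize}
\item[(i)] Let $h$ be a continuous definable function on a definable open set
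$O\subseteq\R^d$. There is $N$ such that, for large $t$, $|h|\le t^N$ on
\[O_t=\{w: |w|\le t,\ \dist(w,\R^d\setminus O)\ge1/t\}.\]
\item[(ii)] Let $Y\subset\R^p$ be definable with empty interior and let $L$ be a
closed ball. There is $N$ such that, for small $s$, every closed ball of radius
$s$ centred in $L$ contains a point at distance at least $s^N$ from $Y$.
\end{itemize}
\end{thr}
\pr (i) The sets $O_t$ are compact, so $t\mapsto\max_{O_t}|h|$ is finite and
definable.

(ii) Assume $Y\ne\emptyset$. Since $Y$ is nowhere dense, the definable function
\[\phi(s)=\min_{x\in L}\max_{|e|\le1}\dist(x+se,Y)\]
is positive for $s>0$. Apply polynomial boundedness to $1/\phi(1/t)$.\ep

We shall also need Riquier's existence theorem. Order the coordinates
$u^a_\alpha$ by comparing the tuples $(|\alpha|,a,\alpha_1,\dots,\alpha_p)$
lexicographically, and denote this order by $\prec$. It is an orderly Riquier
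ranking. Each coordinate has finitely many predecessors. Writing
$\partial^\beta u^a_\alpha=u^a_{\alpha+\beta}$, we have $v\preceq\partial^\beta v$,
and $v\prec w$ implies $\partial^\beta v\prec\partial^\beta w$.

Let $\Lambda$ be a finite set of these coordinates, none of which is a derivative
of another. The coordinates $\partial^\alpha\lambda$ with $\lambda\in\Lambda$,
$\alpha\in\N_0^p$ are called \emph{principal}, and the remaining $u^a_\beta$
\emph{parametric}. Let $P_m$ consist of $x_1,\dots,x_p$ and the parametric
coordinates of order at most $m$.

\begin{thr}{\bf Theorem }\label{riq}
{\rm(Riquier \cite{Riq}; see \cite{Ritt}, Chapter VIII)}
Let $O\subseteq\R^{P_m}$ be open. For $\lambda\in\Lambda$ let $f_\lambda$ be a real
analytic function on $O$ which depends only on $x$ and on parametric coordinates
preceding $\lambda$. Suppose that the system $\lambda=f_\lambda$
$(\lambda\in\Lambda)$ is passive: every point of $O$, together with arbitrary
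values of the higher parametric coordinates, can be completed by values of the
principal coordinates so that all equations
$\partial^\alpha\lambda=D^\alpha f_\lambda$ hold. Then each $w\in O$ is the
$P_m$-part of a jet of a local real analytic solution of this system.
\end{thr}

\section{Transfer of Point Symmetries}

\subsection{Approximation Properties}\label{approx}

Let $Z_k\subseteq J^k(\Omega)$ be the set of $k$-jets of real analytic solutions
of $\Delta$ on open subsets of $\Omega$, and put
\[d_k(z)=\min\{1,\dist(z,Z_k)\}.\]
A symmetry gives information on $Z_n$, which may be much smaller than
$S_\Delta$. Our task is therefore to estimate $d_k$ along approximate solutions.
The classical \L ojasiewicz inequality only controls the distance to $S_\Delta$.

We prepare an argument by contradiction. Fix a polynomially bounded o-minimal
structure with analytic cell decomposition, a closed ball $L\subset\R^p$,
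positive numbers $\eps_\nu\to0$, and smooth maps $u_\nu$ with
\begin{equation}\label{seq}
\|u_\nu\|_{C^\nu(L)}\le\eps_\nu^{-1}.
\end{equation}
For a finite set $I$ of jet coordinates, let $z_I=z_I^\nu:L\to\R^I$ be the
corresponding part of the jet of $u_\nu$. This map and each of its derivatives is
$O(\eps_\nu^{-1})$. We omit $I$ when it is clear from the context. Moderateness
and negligibility now refer to $\eps_\nu$, and all estimates are meant for large
$\nu$.

\begin{thr}{\bf Definition }
A window is a family $B=(B_\nu)_{\nu\in\Sigma}$ of closed balls in $L$ of radii
$\eps_\nu^b$, where $\Sigma\subseteq\N$ is infinite and $b\in\N$ is fixed. A
subwindow of $B$ is a window $(B'_\nu)_{\nu\in\Sigma'}$ with
$\Sigma'\subseteq\Sigma$ and $B'_\nu\subseteq B_\nu$.

The window $B$ avoids $Y\subseteq\R^I$ if $\dist(z_I,Y)\ge\eps_\nu^N$ on $B_\nu$
for some $N$. It lies in an open set $O\subseteq\R^I$ if it avoids
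$\R^I\setminus O$.

The set $I$ is free on $B$ if, for every definable $Y\subset\R^I$ with empty
interior, each subwindow of $B$ has a subwindow which avoids $Y$.
\end{thr}

All three properties pass to subwindows. An estimate \emph{on $B$} is one which
holds uniformly on $B_\nu$ for $\nu\in\Sigma$.

\begin{thr}{\bf Lemma }\label{win}
Let $B$ be a window and let $\phi_\nu$ be functions on $B_\nu$.
\begin{itemize}
\item[(i)] If $\phi_\nu$ has moderate Lipschitz constant and is not negligible on
$B$, then $|\phi_\nu|\ge\eps_\nu^N$ on some subwindow, for some $N$.
\item[(ii)] If $\phi_\nu$ is smooth and negligible on $B$ and all its derivatives
are moderate on $B$, then all its derivatives are negligible on $B$.
\item[(iii)] Let $B$ lie in a definable open set $O\subseteq\R^I$, and let $h$ be
smooth and definable on $O$. Then $h(z_I)$ and all its derivatives are moderate on
$B$. If $w_\nu:B_\nu\to\R^I$ are any maps with $w_\nu-z_I$ negligible, then
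$h(w_\nu)-h(z_I)$ is negligible. If $h$ has no zeros, then $h(z_I)$ is not
negligible.
\end{itemize}
\end{thr}
\pr (i) For some $N_1$ and infinitely many $\nu$ there is $y_\nu\in B_\nu$ with
$|\phi_\nu(y_\nu)|\ge\eps_\nu^{N_1}$. Take a ball of radius $\eps_\nu^{b'}$ inside
$B_\nu$ which contains $y_\nu$. If the fixed exponent $b'$ is large enough, then
$|\phi_\nu|\ge\eps_\nu^{N_1}/2$ on this ball.

(ii) Rescale $B_\nu$ to the unit ball and apply (\ref{interp}) repeatedly.
Rescaling changes each derivative by a fixed power of $\eps_\nu$.

(iii) For a suitable $N$ and $t=\eps_\nu^{-N}$, the segments joining $z_I$ to
$w_\nu$ are contained in $O_t$. Apply Lemma \ref{growth}(i) to $h$ and its
derivatives, and use the chain rule and the mean value theorem. For the last
assertion apply it to $1/h$.\ep

\begin{thr}{\bf Lemma }\label{free}
The set $\{x_1,\dots,x_p\}$ is free on every window. If $I$ is free on $B$, the
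following hold.
\begin{itemize}
\item[(i)] For every cell decomposition of $\R^I$, some subwindow lies in an open
cell.
\item[(ii)] Let $B$ lie in a connected definable open set $O\subseteq\R^I$, and let
$h$ be analytic and definable on $O$. If $h(z_I)$ is negligible on $B$, then
$h\equiv0$.
\item[(iii)] If $I\cup\{v\}$ is not free on $B$, there are a definable open set
$O\subseteq\R^I$, a definable analytic function $f$ on $O$, and a subwindow lying
in $O$ on which $z_v-f(z_I)$ is negligible.
\end{itemize}
\end{thr}
\pr Let $Y\subset\R^p$ be nonempty and definable with empty interior. By Lemma
\ref{growth}(ii), $\dist(\cdot,Y)$ is not negligible on any window. Lemma
\ref{win}(i) gives the first assertion.

(i) The union $E$ of the cells which are not open has empty interior. Choose a
subwindow $B'$ avoiding $E$, with exponent $N$. The open
$\eps_\nu^N$-neighbourhood of $z_I(B'_\nu)$ is connected and misses $E$, so it is
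contained in one open cell. Some cell occurs for infinitely many $\nu$.

(ii) Otherwise $Y=h^{-1}(0)$ has empty interior. A subwindow avoiding $Y$ lies in
$O\setminus Y$, which contradicts the last assertion of Lemma \ref{win}(iii).

(iii) There are a definable $Y\subset\R^I\times\R$ with empty interior and a
subwindow $B'$ none of whose subwindows avoids $Y$. By Lemma \ref{win}(i),
$\dist((z_I,z_v),Y)$ is negligible on $B'$. Take an analytic cell decomposition
compatible with $Y$. By (i) we may assume that $B'$ lies in an open cell $O$ of the
induced decomposition of $\R^I$. Since $Y$ contains no band above $O$, the set
$Y\cap(O\times\R)$ is a union of graphs of definable analytic functions
$f_1,\dots,f_s$.

For each point of $B'_\nu$ choose $(w,t)\in Y$ at uniformly negligible distance
from $(z_I,z_v)$. Then $w\in O$, so $s\ge1$ and $t=f_i(w)$ for some $i$. By Lemma
\ref{win}(iii), $\min_i|z_v-f_i(z_I)|$ is negligible on $B'$. If $z_v-f_1(z_I)$ is
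not negligible, pass to a subwindow on which its modulus is at least a power of
$\eps_\nu$. There the minimum over $i\ge2$ is negligible. After at most $s-1$ such
steps we obtain the required function.\ep

We can now prove the inequality.

\begin{thr}{\bf Theorem }\label{loj}
Let $\Delta$ be tame on $\Omega$, let $k\ge0$, and let $K\subsetneq L\subset\Omega$
be concentric closed balls. There is $r\in\N$ such that, for all
$u\in C^\infty(\Omega)^q$,
\begin{equation}\label{ineq}
\sup_{x\in K}d_k(j^ku(x))\le
r\,\bigl(1+\|u\|_{C^r(L)}\bigr)\,\|\Delta[u]\|_{C^0(L)}^{1/r}.
\end{equation}
\end{thr}
\pr We work in a structure in which $\Delta|_{J^n(L)}$ is definable, as provided
by tameness. Suppose that for every $\nu$ the inequality with $r=\nu$ fails for
some $u_\nu$ at some $x_\nu\in K$. Set
\[\eps_\nu=\frac{d_k(j^ku_\nu(x_\nu))}{\nu\,(1+\|u_\nu\|_{C^\nu(L)})}\in(0,1/\nu].\]
Then (\ref{seq}) holds, $\|\Delta[u_\nu]\|_{C^0(L)}\le\eps_\nu^\nu$, and
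$d_k(j^ku_\nu(x_\nu))\ge\eps_\nu$. Let $B^0$ be the window of balls of radius
$\eps_\nu^3$ about $x_\nu$, for large $\nu$. As $j^ku_\nu$ varies by
$O(\eps_\nu^2)$ on these balls,
\begin{equation}\label{far}
d_k(j^ku_\nu)\ge\eps_\nu/2\quad\text{on }B^0.
\end{equation}
We shall find a subwindow on which the left hand side is negligible.

\emph{Step 1: choice of the principal coordinates.}
List the coordinates $u^a_\alpha$ as $v_1\prec v_2\prec\cdots$. Starting from
$I_0=\{x_1,\dots,x_p\}$, $B^0$ and $\Lambda=\emptyset$, we construct sets $I_j$ and
successive subwindows $B^j$ such that $I_j$ is free on $B^j$. At stage $j$ we use
the first of the following rules which applies.
\begin{itemize}
\item[(a)] If $v_j$ is a derivative of an element of $\Lambda$, put $I_j=I_{j-1}$
and $B^j=B^{j-1}$.
\item[(b)] If $I_{j-1}\cup\{v_j\}$ is free on $B^{j-1}$, put
$I_j=I_{j-1}\cup\{v_j\}$ and $B^j=B^{j-1}$.
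\item[(c)] Otherwise add $\lambda=v_j$ to $\Lambda$ and put $I_j=I_{j-1}$. Let
$O_\lambda\subseteq\R^{I_{j-1}}$, $f_\lambda$ and $B^j$ be the open set, the
function and the subwindow given by Lemma \ref{free}(iii).
\end{itemize}
No element of $\Lambda$ is a derivative of another. Antichains in $\N_0^p$ are
finite (Dickson's lemma), so (c) is used only finitely often. The windows $B^j$
are therefore eventually equal to one window $B$.

The coordinates added in (b) are exactly those which are parametric for the final
set $\Lambda$. Each $P_m$ is one of the $I_j$, and hence is free on $B$. Each
$f_\lambda$ depends only on $x$ and on parametric coordinates preceding $\lambda$.
By Lemma \ref{win}(ii) and (iii) we may differentiate the relations obtained in
(c). This shows that
\begin{equation}\label{rel}
z_{\partial^\alpha\lambda}-(D^\alpha f_\lambda)(z)\quad\text{is negligible on }B
\qquad(\lambda\in\Lambda,\ \alpha\in\N_0^p).
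\end{equation}

\emph{Step 2: elimination of the principal coordinates.}
Let $m$ be at least $n$, $k$ and the order of every $\lambda\in\Lambda$. Let
$O'\subseteq\R^{P_m}$ consist of the points whose $x$-part is interior to $L$ and
which project into every $O_\lambda$. This set is open and definable, and $B$ lies
in it.

For each jet coordinate $v$ we define a function $F_v$ of $x$ and the parametric
coordinates, by induction along $\prec$. If $v$ is parametric or one of the $x_i$,
put $F_v=v$. If $v$ is principal, choose one representation
$v=\partial^\alpha\lambda$ and put
\begin{equation}\label{defF}
F_v=(D^\alpha f_\lambda)(F),
\end{equation}
meaning that $F_w$ is substituted for every coordinate $w$. Here
$D^\alpha f_\lambda$ is a polynomial in coordinates preceding $v$, whose
coefficients are combinations of partial derivatives of $f_\lambda$. The arguments
of these coefficients are unchanged by the substitution. Thus (\ref{defF}) makes
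sense. If $v$ has order at most $m'$ and $m'\ge m$, then $F_v$ is analytic and
definable on $O'\times\R^{P_{m'}\setminus P_m}$. The same induction, using
(\ref{rel}) and Lemma \ref{win}(iii), shows that
\begin{equation}\label{close}
z_v-F_v(z)\quad\text{is negligible on }B\text{ for every }v.
\end{equation}
For $j\le m$ let $F^{(j)}:O'\to J^j(L)$ be the map with components $F_v$. Since
$\Delta$ is slowly increasing and $\Delta[u_\nu]$ is negligible, (\ref{close})
implies that $\Delta(F^{(n)}(z))$ is negligible on $B$.

\emph{Step 3: exact identities.}
Take a cell decomposition of $\R^{P_m}$ which is compatible with $O'$ and such
that $\Delta\circ F^{(n)}$ is analytic on the cells in $O'$. By Lemma
\ref{free}(i), after shrinking $B$ once more we may assume that it lies in an open
cell $O\subseteq O'$. Lemma \ref{free}(ii) gives
\begin{equation}\label{exact}
\Delta\circ F^{(n)}=0\quad\text{on }O.
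\end{equation}
Now let $\lambda\in\Lambda$ and $\alpha$ be arbitrary, and put
$h=F_{\partial^\alpha\lambda}-(D^\alpha f_\lambda)(F)$. For large $m'$ this function
is analytic and definable on the connected set $O\times\R^{P_{m'}\setminus P_m}$.
By (\ref{rel}), (\ref{close}) and Lemma \ref{win}(iii), $h(z)$ is negligible on
$B$. Since $P_{m'}$ is free on $B$, Lemma \ref{free}(ii) yields $h\equiv0$. The
values $F_v$ therefore satisfy all the equations
$\partial^\alpha\lambda=D^\alpha f_\lambda$. In other words, the system
$\lambda=f_\lambda$ is passive on $O$.

\emph{Step 4: analytic solutions.}
Let $w\in O$ and let $\phi$ be the solution provided by Theorem \ref{riq}. Shrink
its domain so that the $P_m$-part of its jet stays in $O$. By induction from
(\ref{defF}), the identity $v=F_v$ holds along $\phi$ for every $v$. Hence
$\Delta[\phi]=0$ by (\ref{exact}), and $F^{(k)}(w)$ is a $k$-jet of $\phi$. We have
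shown that $F^{(k)}(O)\subseteq Z_k$. Consequently
\[d_k(j^ku_\nu)\le|j^ku_\nu-F^{(k)}(z)|\quad\text{on }B.\]
The right hand side is negligible by (\ref{close}), contradicting (\ref{far}).\ep

The proof gives no explicit value of $r$, but none is needed in $\G$.

\begin{thr}{\bf Corollary }\label{null}
Let $U\in\G(\Omega)^q$ be a generalized solution of a tame system and let
$k\ge0$.
\begin{itemize}
\item[(i)] $\dist(j^ku_\eps,Z_k)$ is negligible, uniformly on compact sets.
\item[(ii)] If $H$ is slowly increasing on $J^k(\Omega)$ and $H[\phi]=0$ for all
local analytic solutions $\phi$, then $H[U]=0$.
\end{itemize}
\end{thr}
\pr For $u=u_\eps$ the right hand side of (\ref{ineq}) is negligible. Covering a
compact set by finitely many balls gives (i). Since $H$ vanishes on $Z_k$, part
(ii) follows from (i) and the mean value theorem.\ep

For systems which are not tame, a quantitative form of maximal rank gives
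approximation by points of $S_\Delta$.

\begin{thr}{\bf Proposition }\label{rank}
Suppose that for every compact $K\subset\Omega$ there are $c,N>0$ with
\begin{equation}\label{rk}
|\Delta(z)|+\det\bigl(d\Delta(z)\,d\Delta(z)^T\bigr)\ge c(1+|z|)^{-N}
\qquad(z\in J^n(K)).
\end{equation}
Then $\dist(j^nu_\eps,S_\Delta)$ is negligible, uniformly on compact sets, for
every generalized solution $U$.
\end{thr}
\pr Let $K$ be compact, and choose $\rho>0$ so that its closed
$\rho$-neighbourhood lies in $\Omega$. For $x\in K$ put $z_0=j^nu_\eps(x)$ and
\[E=\{z:|z-z_0|\le\rho,\ |\Delta(z)|\le|\Delta(z_0)|\}.\]
By (\ref{rk}), the determinant is at least a fixed power of $\eps$ on $E$, for
small $\eps$ and uniformly in $x$. The vector field $-d\Delta(z)^+\Delta(z_0)$ is
therefore smooth near $E$ and negligible on $E$. Its integral curve from $z_0$
satisfies $\Delta(z(t))=(1-t)\Delta(z_0)$. For $0\le t\le1$ it could leave the
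compact set $E$ only through $|z-z_0|=\rho$, and its speed is too small for that.
Thus $z(1)\in S_\Delta$ and $z(1)-z_0$ is negligible.\ep

\subsection{Invariance Properties}\label{invar}

Let $g=(\Xi,\Phi):\Omega\times\R^q\to\R^p\times\R^q$ be a slowly increasing point
transformation, and let $A$ be the matrix on $J^1(\Omega)$ with entries
$A_{ji}=D_i\Xi_j$. Near a point where $\det A[\phi]\ne0$, the image under $g$ of
the graph of a smooth function $\phi$ is the graph of a function $g\phi$. The
prolongation $\prol g$ is defined where $\det A\ne0$ and sends jets of $\phi$ to
jets of $g\phi$. Its components are $\Xi$ and the functions
\begin{equation}\label{prol}
\Phi_0=\Phi,\qquad\Phi_{\alpha+e_j}=\sum_i(A^{-1})_{ij}D_i\Phi_\alpha.
\end{equation}
Each of them is a slowly increasing function divided by a power of $\det A$.

To let $g$ act on generalized functions we reparametrize the transformed graph.
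Parametrized graphs were used for a similar purpose, in other algebras, by
Rosinger \cite{Ros}.

\begin{thr}{\bf Definition }
An element $V\in\G(\widetilde\Omega)^q$ is a transform of $U\in\G(\Omega)^q$ under
$g$ if there is $\chi\in\G(\widetilde\Omega)^p$, c-bounded into $\Omega$, such that
$g(\chi,U\circ\chi)=(\mathrm{id},V)$.
\end{thr}

Suppose that $g$ is projectable, so that $\Xi$ is a diffeomorphism in $x$ alone.
Then $\chi=\Xi^{-1}$ gives a transform on $\Xi(\Omega)$, which is the element $gU$
of \cite{KO}. In general a transform need not exist, just as for smooth functions.

\begin{thr}{\bf Theorem }\label{main}
Let $\Delta$ be a system on $\Omega_0$, let
$\Omega,\widetilde\Omega\subseteq\Omega_0$ be open, and let
$g:\Omega\times\R^q\to\Omega_0\times\R^q$ be a slowly increasing point
transformation. Assume one of the following.
\begin{itemize}
\item[(a)] $\Delta$ is tame, and $g\phi$ is a solution whenever $\phi$ is a local
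analytic solution with $\det A[\phi]\ne0$.
\item[(b)] $\Delta$ satisfies {\rm(\ref{rk})}, and $\prol g$ maps $S_\Delta$ into
$S_\Delta$ wherever it is defined.
\end{itemize}
Then every transform $V\in\G(\widetilde\Omega)^q$ of a generalized solution
$U\in\G(\Omega)^q$ is a generalized solution.
\end{thr}
\pr Put $Z=Z_n$ in case (a) and $Z=S_\Delta$ in case (b). In both cases
$\Delta\circ\prol g$ vanishes at all points of $Z$ at which it is defined.

Differentiating $\Xi[U]\circ\chi=\mathrm{id}$ shows that $d\chi$ is the inverse of
the matrix $A[U]\circ\chi$ over $\G(\widetilde\Omega)$. In particular
$\det A[U]\circ\chi$ is invertible, so the expressions $\Phi_\alpha[U]\circ\chi$ are
defined as quotients in this algebra. Starting from $V=\Phi[U]\circ\chi$, the
chain rule and (\ref{prol}) give $\partial^\alpha V=\Phi_\alpha[U]\circ\chi$ for
all $\alpha$.

Let $y$ range over a compact set $K\subset\widetilde\Omega$ and put
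$z_\eps=j^nu_\eps(\chi_\eps(y))$. All the following estimates are uniform in $y$.
We have just seen that $|\det A(z_\eps)|\ge\eps^N$ for some $N$ and small $\eps$,
and that $j^nv_\eps(y)-\prol g(z_\eps)$ is negligible. Since $\chi$ is c-bounded,
Corollary \ref{null} or Proposition \ref{rank} provides $z'_\eps\in Z$ with
$z'_\eps-z_\eps$ negligible. On the segment from $z_\eps$ to $z'_\eps$ we have
$|\det A|\ge\eps^N/2$. Hence $\prol g$ is defined there and has moderate
derivative, so
\[j^nv_\eps(y)-\prol g(z'_\eps)\]
is negligible. The slowly increasing map $\Delta$ vanishes at $\prol g(z'_\eps)$.
By the mean value theorem $\Delta[v_\eps]$ is negligible on $K$, and so
$\Delta[V]=0$.\ep

The invariance of $S_\Delta$ required in (b) holds for every symmetry of a
locally solvable system, and the proofs in \cite{KO} and \cite{DKP} start from it.
By the Cauchy--Binet formula, $\det(d\Delta\,d\Delta^T)$ is the sum of the squares
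of the $l\times l$ minors of $d\Delta$. Thus the hypotheses of \cite{KO}, Theorem
3.8, and of \cite{DKP}, Corollary 2.3, imply (\ref{rk}). Case (b) needs neither
injectivity nor a distinguished minor. Case (a) applies even when $S_\Delta$ is
not invariant.

\begin{thr}{\bf Example }\rm
Consider the conservation law
\[(u^2/2)_t+(u^3/3)_x=u(u_t+uu_x)=0.\]
Its analytic solutions are those of the Hopf equation $u_t+uu_x=0$, so the boosts
$g_\eta(x,t,u)=(x+\eta t,t,u+\eta)$ preserve them. By Theorem \ref{main}(a) they
preserve generalized solutions. However,
\[\Delta\circ\mathrm{pr}^{(1)}g_\eta=(u+\eta)(u_t+uu_x)\]
equals $\eta$ at the points of $S_\Delta$ with $u=0$, $u_t=1$. For $\eta\ne0$ there
is therefore no factorization $\Delta\circ\mathrm{pr}^{(1)}g_\eta=Q\Delta$.
\end{thr}

\begin{thr}{\bf Example }\rm
The equation $u_{xx}u_{yy}-u_{xy}^2=0$ fails to have maximal rank where the
Hessian vanishes. It is tame, so Theorem \ref{main}(a) applies to all invertible
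affine maps of $(x,y,u)$-space, most of which are not projectable. The theorem
also covers the incompressible Navier--Stokes equations. As a second order system
they are not locally solvable, because differentiating the divergence constraint
imposes further conditions on $2$-jets.
\end{thr}

Polynomial boundedness cannot be weakened, even for analytic scalar equations
which are locally solvable and of maximal rank.

\begin{thr}{\bf Theorem }
For an o-minimal structure on the real field with analytic cell decomposition,
the following are equivalent.
\begin{itemize}
\item[(i)] The structure is polynomially bounded.
\item[(ii)] For every definable system, a slowly increasing projectable
transformation group preserves the smooth solutions if and only if it preserves
the generalized solutions.
\end{itemize}
\end{thr}
\pr Assume (i). One implication in (ii) is Theorem \ref{main}(a). The other holds
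because the embedding of $C^\infty$ in $\G$ by constant nets commutes with $\Delta$
and with the group action.

If (i) fails, then the exponential function is definable, by Miller's theorem
\cite{M2}. Consider
\[\Delta=e^{-x^2u^2}u_x.\]
This function is definable and slowly increasing. Its smooth solutions are the
locally constant functions, so translations in $x$ are symmetries. The net
$u_\eps(x)=\eps^{-1}+x$ defines a generalized solution on $(0,\infty)$. For
$\eta>0$ its translate $v_\eps(x)=u_\eps(x+\eta)$ on $(-\eta,\infty)$ satisfies
$\Delta[v_\eps](0)=1$, and so is not a generalized solution.\ep

\section{Generalized Symmetry Groups}\label{gen}

\subsection{Generalized Flows}

We now allow the equation and the group to be generalized, with the definitions
of \cite{KO}, section 4. Let $\gR$ be the ring of moderate modulo negligible nets
of real numbers, and $\gR_c$ the set of classes of bounded nets. The tempered
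algebra $\G_\tau(\R^d)$ is defined like $\G$, but with global estimates weighted by
$(1+|x|)^{-N}$, where $N$ may depend on the derivative. In
$\widetilde\G_\tau$ these estimates are required locally uniformly in the group
parameters. We use only the following consequence. On sets
$|\eta|\le T$, $|x|\le\eps^{-M}$, all derivatives of a representative are
moderate, and all derivatives of a representative of zero are negligible.

A \emph{generalized group action} is an element
$\Phi\in\widetilde\G_\tau(\R\times\R^d)^d$ which satisfies
\[\Phi(0,x)=x,\qquad\Phi(\eta_1+\eta_2,x)=\Phi(\eta_1,\Phi(\eta_2,x))\]
as identities of generalized functions. Put $\xi=\partial_\eta\Phi(0,\cdot)$.
Differentiating the group law at $\eta_1=0$ and at $\eta_2=0$ gives
\begin{equation}\label{flow}
\partial_\eta\Phi(\eta,x)=\xi(\Phi(\eta,x))=d_x\Phi(\eta,x)\,\xi(x).
\end{equation}
The action is called $\G$-\emph{complete} if the problem $\dot y=\xi(y)$,
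$y(t_0)=\tilde x$ has a unique solution in $\G(\R)^d$ for all $t_0\in\R$ and
$\tilde x\in\gR^d$.

Gronwall's inequality is of little use here, since the exponential of a moderate
net need not be moderate. We use instead the argument behind the nonlinear
variation of constants formula of Alekseev \cite{Al}.

\begin{thr}{\bf Lemma }\label{shadow}
Let $I_\eps\subseteq[-T,T]$ be intervals containing $0$, and let
$y_\eps:I_\eps\to\R^d$ be $C^1$ curves with $|y_\eps|\le\eps^{-M}$. If
$\dot y_\eps-\xi_\eps(y_\eps)$ is uniformly negligible on $I_\eps$, then so is
$y_\eps(t)-\Phi_\eps(t,y_\eps(0))$.
\end{thr}
\pr For $s$ between $0$ and $t$ we have
\[\frac{d}{ds}\Phi_\eps(t-s,y_\eps(s))
=\bigl(d_x\Phi_\eps\,\xi_\eps-\partial_\eta\Phi_\eps\bigr)
+d_x\Phi_\eps\,\bigl(\dot y_\eps-\xi_\eps\bigr).\]
The first term is negligible by (\ref{flow}) and the second by assumption.
Integrate from $0$ to $t$ and use $\Phi(0,\cdot)=\mathrm{id}$.\ep

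\begin{thr}{\bf Proposition }\label{complete}
Every generalized group action is $\G$-complete.
\end{thr}
\pr By (\ref{flow}), $t\mapsto\Phi(t-t_0,\tilde x)$ solves the initial value
problem. By Lemma \ref{shadow}, any other solution differs from it negligibly on
compact intervals.\ep

\subsection{Infinitesimal Criteria}

We say that $F\in\G_\tau(\R^d)^l$ has \emph{maximal rank} if
$\det(dF\,dF^T)(\tilde x)$ is invertible in $\gR$ at every zero $\tilde x\in\gR^d$
of $F$. The solved equations $F=x_d-f(x_1,\dots,x_{d-1})$ treated in \cite{KO} have
maximal rank, since the determinant is then $1+|\nabla f|^2$.

\begin{thr}{\bf Theorem }\label{alg}
Let $F\in\G_\tau(\R^d)^l$ have maximal rank and let $\Phi$ be any generalized
group action on $\R^d$. The following are equivalent.
\begin{itemize}
\item[(i)] $F(\Phi(\cdot,\tilde x))=0$ in $\G(\R)^l$ for every zero $\tilde x$ of $F$.
\item[(ii)] $dF(\tilde x)\,\xi(\tilde x)=0$ for every zero $\tilde x$ of $F$.
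\end{itemize}
\end{thr}
\pr Differentiation at $\eta=0$ shows that (i) implies (ii). Assume (ii), and fix
$T>0$ and a zero with representative $(x_\eps)$. Choose $M$ such that, for small
$\eps$, both $|x_\eps|$ and $\sup_{|t|\le T}|\Phi_\eps(t,x_\eps)|$ are at most
$\eps^{-M}-1$. The sets
\[E_\eps=\{y:|y|\le\eps^{-M},\ F_\eps(y)=F_\eps(x_\eps)\}\]
are compact and nonempty, and every net of points of $E_\eps$ represents a zero of
$F$. Apply the rank condition to a net of minimum points of
$\det(dF_\eps\,dF_\eps^T)$ on $E_\eps$, and apply (ii) to a net of maximum points
of $|dF_\eps\,\xi_\eps|$. It follows that, uniformly on $E_\eps$, the determinant
is at least a power of $\eps$ and $dF_\eps\,\xi_\eps$ is negligible. Hence the
vector field
\[\zeta_\eps=\xi_\eps-(dF_\eps)^+dF_\eps\,\xi_\eps\]
is smooth near $E_\eps$ and differs negligibly from $\xi_\eps$ on $E_\eps$. It
satisfies $dF_\eps\,\zeta_\eps=0$ exactly.

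Let $y_\eps$ be the integral curve of $\zeta_\eps$ with $y_\eps(0)=x_\eps$. Let
$I_\eps\subseteq[-T,T]$ be the largest interval containing $0$ on which $y_\eps$
exists and $|y_\eps|\le\eps^{-M}$. On $I_\eps$ the curve stays in the compact set
$E_\eps$, so $I_\eps$ is closed. By Lemma \ref{shadow},
$y_\eps(t)-\Phi_\eps(t,x_\eps)$ is negligible on $I_\eps$. For small $\eps$ we thus
have $|y_\eps|<\eps^{-M}$ on $I_\eps$, so $I_\eps$ is also open in $[-T,T]$ and
equals $[-T,T]$. Since $F_\eps(y_\eps(t))=F_\eps(x_\eps)$ is negligible, so is
$F_\eps(\Phi_\eps(t,x_\eps))$, uniformly for $|t|\le T$.\ep

To pass to differential equations, let $\Phi$ be a projectable generalized group
action on $\R^p\times\R^q$ with generator $X$, and let
$\Delta\in\G_\tau(J^n(\R^p))^l$. Then $\Phi$ is called a symmetry group of $\Delta$
if $\Phi_\eta(U)$ is a solution for every solution $U\in\G_\tau(\R^p)^q$ and every
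$\eta\in\gR_c$. By \cite{KO}, Lemma 4.12 and Proposition 4.13, the prolongation
$\prol\Phi$ is a generalized group action on $J^n(\R^p)$, and $\prol\Phi_\eta$ maps
the $n$-jets of $U$ at generalized points onto those of $\Phi_\eta(U)$. We denote
its generator by $\prol X$. By Proposition \ref{complete}, the completeness
hypothesis of \cite{KO}, Theorem 4.17, is always satisfied. Hence $\prol X$ is
given by the classical prolongation formula.

\begin{thr}{\bf Theorem }
Let $\Delta\in\G_\tau(J^n(\R^p))^l$ have maximal rank and let $\Phi$ be any
projectable generalized group action, with generator $X$. If
\[\prol X(\Delta)(\tilde z)=0\quad\text{at every generalized zero }\tilde z
\text{ of }\Delta,\]
then $\Phi$ is a symmetry group of $\Delta$. The converse holds if every
generalized zero of $\Delta$ is a jet of a solution in $\G_\tau(\R^p)^q$.
\end{thr}
\pr By Theorem \ref{alg}, the displayed condition holds if and only if $\prol\Phi$
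preserves the generalized zeros of $\Delta$. An element of $\G_\tau(\R^p)^q$ is a
solution if and only if its $n$-jets at all generalized points are such zeros
(\cite{KO}, Proposition 4.11). This gives the first assertion. For the converse,
write a zero $\tilde z$ as a jet of a solution $U$. For each $\eta\in\gR_c$, the
point $\prol\Phi_\eta(\tilde z)$ is a jet of the solution $\Phi_\eta(U)$, and hence
a zero. Elements of $\G(\R)$ are determined by their values on $\gR_c$
\cite{GKOS}, so condition (i) of Theorem \ref{alg} holds.\ep

\begin{thebibliography}{99}\small
\bibitem{Al} V.~M.~Alekseev, An estimate for the perturbations of the solutions
of ordinary differential equations, Vestnik Moskov. Univ. Ser. I Mat. Meh.
(1961), no.~2, 28--36.
\bibitem{DKP} N.~Dapi\'c, M.~Kunzinger, S.~Pilipovi\'c, Symmetry group analysis of
weak solutions, Proc. London Math. Soc. 84 (2002), 686--710; arXiv:math/0104055.
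\bibitem{DM} L.~van den Dries, C.~Miller, Geometric categories and o-minimal
structures, Duke Math. J. 84 (1996), 497--540.
\bibitem{FK} A.~Fornasiero, E.~Kaplan, Generic derivations on o-minimal
structures, J. Math. Log. 21 (2021); arXiv:1905.07298.
\bibitem{GKOS} M.~Grosser, M.~Kunzinger, M.~Oberguggenberger, R.~Steinbauer,
\emph{Geometric Theory of Generalized Functions with Applications to General
Relativity}, Kluwer, Dordrecht, 2001.
\bibitem{KK} S.~Konjik, M.~Kunzinger, Generalized group actions in a global
setting, J. Math. Anal. Appl. 322 (2006), 420--436; arXiv:math/0504061.
\bibitem{KO} M.~Kunzinger, M.~Oberguggenberger, Group analysis of differential
equations and generalized functions, SIAM J. Math. Anal. 31 (2000), 1192--1213;
arXiv:math/9912217.
\bibitem{M1} C.~Miller, Expansions of the real field with power functions, Ann.
Pure Appl. Logic 68 (1994), 79--94.
\bibitem{M2} C.~Miller, Exponentiation is hard to avoid, Proc. Amer. Math. Soc.
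122 (1994), 257--259.
\bibitem{Olv} P.~J.~Olver, \emph{Applications of Lie Groups to Differential
Equations}, 2nd ed., Springer, New York, 1993.
\bibitem{Riq} C.~Riquier, \emph{Les syst\`emes d'\'equations aux d\'eriv\'ees
partielles}, Gauthier-Villars, Paris, 1910.
\bibitem{Ritt} J.~F.~Ritt, \emph{Differential Algebra}, Amer. Math. Soc., New
York, 1950.
\bibitem{Ros} E.~E.~Rosinger, \emph{Parametric Lie Group Actions on Global
Generalised Solutions of Nonlinear PDEs}, Kluwer, Dordrecht, 1998.
\end{thebibliography}
\end{document}
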